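\documentclass[reqno, 11pt]{amsart}

\makeatletter
\let\origsection=\section \def\section{\@ifstar{\origsection*}{\mysection}}
\def\mysection{\@startsection{section}{1}\z@{.7\linespacing\@plus\linespacing}{.5\linespacing}{\normalfont\scshape\centering\S}}
\makeatother

\usepackage{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\down}[1]{\lceil #1 \rceil}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\renewcommand{\subset}{\subseteq}

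\begin{document}
\title{The optimal form of Diestel's normal spanning tree criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected graph without an $(\aleph_0,\aleph_1)$-minor has a normal spanning tree as soon as it omits, as a topological minor, even one graph of order $\aleph_1$ that has a normal spanning tree. This strengthens Diestel's criterion, admits no other choice of omitted connected uncountable graph, and extends to all uncountable cardinals.
\end{abstract}

\maketitle

\section{Overview}

This note takes up the algorithmic approach to normal spanning trees developed by Pitz in \cite{unified,quick}, and asks how far the classical existence criteria can be pushed. Recall that a rooted spanning tree of a graph $G$ is \emph{normal} if adjacent vertices of $G$ are always comparable in its tree order. We call a graph \emph{normally spanned} if each of its components has such a tree.

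All countable graphs are normally spanned, but $K_{\aleph_0,\aleph_1}$ is not. The normally spanned graphs were characterised by Jung \cite{jung} in terms of dispersed sets and by Pitz \cite{conj} in terms of forbidden minors; see \cite{LP} for a local version of the latter result and \cite{BLPS} for its analogue for larger tree-width. These minors come in all regular uncountable orders, and ZFC proves no bound on the orders that are needed \cite{new}. The following criterion, by contrast, involves a single obstruction of order $\aleph_1$. It is Diestel's strengthening \cite{diestel} of a theorem of Halin \cite{halin78}, and two short proofs of it are given in \cite{quick}.

\begin{theorem}[Diestel, 2016]
\label{thm_diestel}
If a connected graph contains no fat $TK^{\aleph_0}$, then it has a normal spanning tree.
\end{theorem}

As usual, $TH$ stands for a subdivision of $H$. A \emph{fat $TK^{\aleph_0}$} consists of $\aleph_0$ branch vertices and $\aleph_1$ paths between any two of them, all these paths being independent.

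We replace the fat $TK^{\aleph_0}$ by two richer structures. For an infinite cardinal $\kappa$, let $Q_\kappa$ be the comparability graph of the $\kappa$-regular tree: its vertex set is the set $\kappa^{<\omega}$ of finite sequences in $\kappa$, and every sequence is adjacent to its proper initial segments. Up to isomorphism, the subgraphs of $Q_\kappa$ are precisely the normally spanned graphs of order at most $\kappa$. For infinite cardinals $\lambda<\kappa$, a \emph{$(\lambda,\kappa)$-barricade} in $G$ consists of a set $A$ of $\lambda$ vertices and a family of $\kappa$ disjoint connected subgraphs of $G-A$, its \emph{members}, each with infinitely many neighbours in $A$. (The term is adapted from \cite{BCKR}.)

\begin{theorem}
\label{thm_main}
Every connected graph that contains neither a $TQ_{\aleph_1}$ nor an $(\aleph_0,\aleph_1)$-barricade has a normal spanning tree.
\end{theorem}

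Both structures contain a fat $TK^{\aleph_0}$, so Theorem~\ref{thm_main} implies Theorem~\ref{thm_diestel}. Excluding barricades costs nothing, since a normally spanned graph has none. Thus, in place of the fat $TK^{\aleph_0}$ one may omit \emph{any} normally spanned graph $H$ of order at most $\aleph_1$: a connected graph without a $TH$ has a normal spanning tree if and only if it has no $(\aleph_0,\aleph_1)$-barricade. This applies, for instance, to all graphs that do not contain uncountably many disjoint fat $TK^{\aleph_0}$. It also shows that the forbidden minor characterisation proposed by Diestel and Leader \cite{DL}, which was refuted in \cite{new}, can fail only for graphs that contain a subdivision of every such $H$.

Theorem~\ref{thm_main} is the case $\kappa=\aleph_1$ of a result for all uncountable cardinals. At most cardinals, the barricades disappear.

\begin{theorem}
\label{thm_all}
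Let $\kappa$ be an uncountable cardinal, and let $G$ be a connected graph whose subgraphs of order less than $\kappa$ are all normally spanned. If $G$ has no normal spanning tree, then either $G$ contains a $TQ_\kappa$, or $\kappa=\lambda^+$ with $\cf(\lambda)=\omega$ and $G$ contains a $(\lambda,\kappa)$-barricade.
\end{theorem}

Hence, for every infinite normally spanned graph $H$, a graph without a $TH$ is normally spanned as soon as its subgraphs of order at most $|H|$ are. Halin's theorem is the case $H=K^{\aleph_0}$.

To say in what sense these results are optimal, call a connected graph \emph{critical} if it is not normally spanned but all its subgraphs of smaller order are. Every graph that is not normally spanned has a critical subgraph.

\begin{theorem}
\label{thm_sharp}
\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item Theorem~\ref{thm_main} holds with a graph $H$ in place of $Q_{\aleph_1}$ if and only if $H\subset Q_{\aleph_1}$.
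\item Suppose that there is a critical graph of order greater than $\aleph_1$. Let $\cH$ be any class of graphs of order at most $\aleph_1$ such that all connected graphs containing no $TH$ with $H\in\cH$ have normal spanning trees. Then all these connected graphs satisfy the hypothesis of Theorem~\ref{thm_main}.
\end{enumerate}
\end{theorem}

The assumption in $(ii)$ cannot be dropped. It holds, for example, in the constructible universe \cite[Theorem~5.1]{new}. There, Theorem~\ref{thm_main} subsumes every criterion that excludes subdivisions of graphs of order at most $\aleph_1$.

In fact, we determine the unavoidable topological minors of critical graphs at every cardinal. Call $\kappa$ \emph{exceptional} if some critical graph of order $\kappa$ contains a $(\lambda,\kappa)$-barricade. Then $\aleph_1$ is exceptional, and only successors of cardinals of countable cofinality can be.

\begin{theorem}
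\label{thm_class}
Let $\kappa$ be the order of a critical graph. Every critical graph of order $\kappa$ contains a $TH$ if and only if $H\subset Q_\kappa$ and, in case $\kappa$ is exceptional, some set of fewer than $\kappa$ vertices of $H$ meets all its edges and contains all its vertices of degree at least four.
\end{theorem}

Like the second proof in \cite{quick}, our proof of Theorems~\ref{thm_main} and~\ref{thm_all} builds the tree in $\omega$ steps. The new ingredient is a rank on finite sets of vertices, which tells the algorithm what to cover. The proof also strengthens the local results of \cite{quick}, see Theorem~\ref{thm_local} below.

\section{Normal trees and their obstructions}

Our notation is that of \cite{Bible}; for clubs, stationary sets and the theorems of Fodor and Solovay see \cite[Chapter~8]{jech}. In a rooted tree, $\down{t}$ and $\down{X}$ denote the down-closures of a vertex $t$ and of a set $X$. A rooted tree $T\subset G$, spanning or not, is \emph{normal in $G$} if every $T$-path has comparable ends. In that case any two incomparable vertices $v,w\in T$ are separated in $G$ by $\down{v}\cap\down{w}$, and $N(D)$ is a chain for every component $D$ of $G-T$.

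A set of vertices is \emph{dispersed} if it can be separated from any given ray by finitely many vertices, and \emph{$\sigma$-dispersed} if it is a countable union of dispersed sets.

\begin{fact}[Jung \cite{jung}, see also {\cite[Theorem~3.5]{BK1}}]
\label{fact_jung}
Let $G$ be connected and $U\subset V(G)$. Then $U$ lies in a normal tree of $G$ if and only if it is $\sigma$-dispersed. If $U$ is dispersed, this tree can be chosen rayless and with any prescribed root.
\end{fact}

A graph has \emph{countable colouring number} if its vertices can be well-ordered so that each has only finitely many earlier neighbours.

\begin{fact}[Halin \cite{halin00}]
\label{fact_minor}
Every minor of a normally spanned graph is normally spanned and has countable colouring number.
\end{fact}

A \emph{$(\lambda,\lambda^+)$-graph} is a bipartite graph with classes $A$ and $B$ of sizes $\lambda\geq\aleph_0$ and $\lambda^+$ in which all vertices of $B$ have infinite degree. A \emph{$(\kappa,S)$-graph} is a graph on a regular uncountable cardinal $\kappa$, with $S\subset\kappa$ stationary, in which every $s\in S$ is the supremum of a strictly increasing $\omega$-sequence of its neighbours. We call the graphs of either kind \emph{obstructions}.

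\begin{fact}[Bowler, Carmesin, Komj\'ath and Reiher \cite{BCKR}]
\label{fact_col}
A graph has countable colouring number if and only if it has no obstruction as a subgraph.
\end{fact}

\begin{fact}[Pitz {\cite[Theorem~1.2]{conj}}]
\label{fact_pitz}
A graph that is not normally spanned has an obstruction as a minor with countable branch sets.
\end{fact}

Fact~\ref{fact_pitz} is not needed for Theorems~\ref{thm_main} and~\ref{thm_all}. Note that an infinite minor $M$ of a graph is already a minor of a subgraph of order $|M|$. So all minors of smaller order of a critical graph are normally spanned.

Our first lemma is a closure argument from \cite[\S3]{quick} and \cite[\S3]{LP}.

\begin{lemma}
\label{lem_small}
Let $\kappa$ be uncountable, and let $G$ be a connected graph whose subgraphs of order less than $\kappa$ are normally spanned. Then every set of fewer than $\kappa$ vertices lies in a normal tree of $G$.
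\end{lemma}

\begin{proof}
We may assume that the given set is infinite. In $\omega$ steps, enlarge it to a set $W$ of the same size such that, for every finite $Z\subset W$, any two vertices of $W$ that are joined by a path in $G-Z$ are also joined by a path in $G[W]-Z$. Then $G[W]$ is connected, so it has a normal spanning tree $T$. Any two incomparable vertices $v,w\in T$ are separated by $\down{v}\cap\down{w}$ in $G[W]$, and hence in $G$. Thus $T$ is normal in $G$.
\end{proof}

Given a $(\lambda,\kappa)$-barricade $(A,\cD)$, call a finite set $F\subset A$ \emph{popular} if $F\subset N(D)$ for $\kappa$ many members $D\in\cD$.

\begin{lemma}
\label{lem_barricade}
Let $(A,\cD)$ be a $(\lambda,\kappa)$-barricade in $G$. Then $G$ has a subgraph of order $\lambda^+$ that is not normally spanned. If all subgraphs of $G$ of order less than $\kappa$ are normally spanned, then
\begin{enumerate}[label=$(\roman*)$]
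\item $\kappa=\lambda^+$ and $\cf(\lambda)=\omega$, and
\item for every popular set $F$ there are $\lambda$ vertices $v\in A$ such that $F\cup\{v\}$ is popular.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $\lambda^+$ of the members to countable connected subgraphs that still have infinitely many neighbours in $A$. Together with $A$ they induce a subgraph of order $\lambda^+$ that has a $(\lambda,\lambda^+)$-graph as a minor. By Facts~\ref{fact_minor} and~\ref{fact_col}, it is not normally spanned.

Under the additional assumption, it follows that $\kappa=\lambda^+$ and that $G$ has no $(\mu,\kappa)$-barricade with $\mu<\lambda$. Identify $A$ with $\lambda$. If $\cf(\lambda)>\omega$, then every member has infinitely many neighbours below some $\alpha<\lambda$. One $\alpha$ works for $\kappa$ members, and we obtain an $(|\alpha|,\kappa)$-barricade. This contradiction proves $(i)$.

For $(ii)$, note that $A$ has $\lambda$ finite subsets, so at most $\lambda$ members have an unpopular finite subset of $A$ in their neighbourhood. Among the other members, $\kappa$ many satisfy $F\subset N(D)$, and all their neighbours in $A$ lie in $A'=\{v\in A\colon F\cup\{v\}\text{ is popular}\}$. This gives an $(|A'|,\kappa)$-barricade, so $|A'|=\lambda$.
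\end{proof}

In an $(\aleph_0,\aleph_1)$-barricade, $(ii)$ yields an infinite set all of whose finite subsets are popular. Its elements are the branch vertices of a fat $TK^{\aleph_0}$ whose paths run through distinct members. In $Q_{\aleph_1}$, the vertices $t_0<t_1<\cdots$ of any branch of the tree are the branch vertices of a fat $TK^{\aleph_0}$: for $i<j$, join $t_i$ to $t_j$ through $\aleph_1$ successors of $t_j$ reserved for this pair. So Theorem~\ref{thm_main} does imply Theorem~\ref{thm_diestel}.

\section{The algorithm}
\label{sec_alg}

We prove Theorem~\ref{thm_all} in a local form. A \emph{fan} from a vertex $v$ to a set $U$ is a family of paths from $v$ to $U\setminus\{v\}$ that pairwise meet only in $v$.

\begin{prop}
\label{prop_alg}
Let $\kappa$ be uncountable, and let $G$ be a connected graph in which every set of fewer than $\kappa$ vertices is $\sigma$-dispersed. For every $U\subset V(G)$, one of the following holds:
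\begin{enumerate}[label=$(\alph*)$]
\item $U$ lies in a normal tree of $G$;
\item $G$ contains a $TQ_\kappa$ each of whose branch vertices sends a fan of size $\kappa$ to $U$;
\item for some $\lambda<\kappa$, the graph $G$ contains a $(\lambda,\kappa)$-barricade all of whose members meet $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a set \emph{small} if it has size less than $\kappa$. Call a finite set $F\subset V(G)$ \emph{heavy} if for every small $X\subset V(G)$ there is a connected subgraph $C$ of $G-(X\cup F)$ that meets $U$ and satisfies $F\subset N(C)$. Subsets of heavy sets are heavy. For every finite set $F$ that is not heavy, fix a small set $X_F$ witnessing this.

Let $\cF_0$ be the family of heavy sets. In the manner of the Cantor--Bendixson derivative, put
\[
\cF_{\alpha+1}=\{F\in\cF_\alpha\colon F\cup\{v\}\in\cF_\alpha\text{ for at least $\kappa$ vertices }v\},
\]
and take intersections at limit ordinals. This decreasing sequence is eventually constant, with value $\cF_\infty$ say.

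Suppose first that there is some $F_*\in\cF_\infty$. We show that $(b)$ holds. Enumerate $\kappa^{<\omega}$ in order type $\kappa$ so that every sequence comes after its proper initial segments. Along this enumeration we choose branch vertices $v_t$ with $F_*\cup\{v_s\colon s\leq t\}\in\cF_\infty$, and paths from $v_t$ to all $v_s$ with $s<t$. Every step uses finitely many vertices, so when we reach $t$, the set of vertices used so far is small. The set $F=F_*\cup\{v_s\colon s<t\}$ lies in $\cF_\infty$, and so does $F\cup\{v\}$ for at least $\kappa$ vertices $v$. Let $v_t$ be an unused one. For each $s<t$ in turn, the pair $\{v_s,v_t\}$ is heavy, so there is a $v_s$--$v_t$ path whose inner vertices are all unused. This produces a $TQ_\kappa$. Since every $\{v_t\}$ is heavy, a small fan from $v_t$ to $U$ can always be extended by another path. This gives $(b)$.

Now suppose that $\cF_\infty=\emptyset$ and that $(c)$ fails. Every heavy set $F$ then has a \emph{rank} $\rho(F)$, the largest ordinal $\alpha$ with $F\in\cF_\alpha$, and the set
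\[
A_F=\{v\in V(G)\colon F\cup\{v\}\in\cF_{\rho(F)}\}
\]
is small. Choose a maximal family $\cD_F$ of disjoint countable connected subgraphs of $G-A_F$ each of which meets $U$ and has infinitely many neighbours in $A_F$. As $(c)$ fails, $\cD_F$ is small. Hence so is
\[
X_F=A_F\cup\bigcup\{V(D)\colon D\in\cD_F\}.
\]
We have now defined a small set $X_F$ for every finite $F\subset V(G)$, heavy or not. Write it as the union of an increasing sequence $X_F^0\subset X_F^1\subset\cdots$ of dispersed sets.

We construct rayless normal trees $T_0\subset T_1\subset\cdots$ in $G$ with a common root, starting from a single vertex. Given $T_n$, consider a component $D$ of $G-T_n$. Its neighbourhood is a chain in a rayless tree, and hence finite. Let $t_D$ be the top element of this chain, and let $r_D\in D$ be a neighbour of $t_D$. The set
\[
V(D)\cap\bigcup\{X_F^n\colon F\subset N(D)\}
\]
is dispersed in $D$, as the union is finite. By Fact~\ref{fact_jung}, it lies in a rayless normal tree of $D$ with root $r_D$. Attaching these trees to $T_n$ by the edges $t_Dr_D$, for all components $D$, gives a rayless normal tree $T_{n+1}$.

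The tree $T=\bigcup_{n\in\N}T_n$ is normal in $G$, and we claim that it contains $U$. If not, let $C$ be a component of $G-T$ that meets $U$, and let $D_n$ be the component of $G-T_n$ containing $C$. If $N(C)$ were finite, we would have $C=D_n$ for some $n$, although $r_{D_n}\in T$. So $N(C)$ is infinite.

Let $F\subset N(C)$ be finite. For all large $n$ we have $F\subset N(D_n)$, and hence $V(C)\cap X_F^n\subset V(T_{n+1})$. Since $C$ avoids $T$, it follows that $C$ avoids $X_F$. In particular $F$ is heavy, for otherwise $C$ would contradict the choice of $X_F$.

Among the finite subsets of $N(C)$, choose $F$ of least rank. For every $v\in N(C)$ we then have $\rho(F\cup\{v\})\geq\rho(F)$, which means that $v\in A_F$. So $N(C)\subset A_F$. Therefore $C$ has a countable connected subgraph that meets $U$ and has infinitely many neighbours in $A_F$. As $C$ avoids $X_F$, this subgraph could be added to $\cD_F$, contrary to maximality. Thus $(a)$ holds.
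\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_all}]
Let $G$ be as in Theorem~\ref{thm_all}. By Lemma~\ref{lem_small} and Fact~\ref{fact_jung}, Proposition~\ref{prop_alg} applies with $U=V(G)$. In case $(c)$, Lemma~\ref{lem_barricade} gives $\kappa=\lambda^+$ and $\cf(\lambda)=\omega$. Theorem~\ref{thm_main} follows with $\kappa=\aleph_1$, since countable graphs are normally spanned.
\end{proof}

\section{The examples}

Our examples are trees with tops, as in \cite{DL,new}, and a variant in which the tops are rays.

Throughout this section, $M$ is an obstruction of order $\kappa$ whose subgraphs of smaller order all have countable colouring number. If $M$ is a $(\lambda,\lambda^+)$-graph, let $A$ and $B$ be its small and its large class. If it is a $(\kappa,S)$-graph, let $A=\kappa$ and $B=S$. For every $b\in B$ fix a sequence $f_b\colon\omega\to A$ of distinct neighbours of $b$, which in the second case increases to $b$.

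For $B'\subset B$, let $G(B')$ arise from the graph-theoretic tree on $A^{<\omega}$ by adding every $b\in B'$ as a new vertex, a \emph{top}, joined to $f_b\res n$ for all $n\in\N$. Let $G^*(B')$ arise instead by adding as a top a new ray $b_0b_1\dots$ for every $b\in B'$, and joining $b_n$ to $f_b\res n$. Thus $G(B')$ is a minor of $G^*(B')$.

In either graph, the \emph{cone} $C_t$ of $t\in A^{<\omega}$ is the subgraph induced by $t$, all its extensions, and the tops of those $b$ for which $f_b$ extends $t$. It is connected, we have $N(C_t)\subset\down{t}\setminus\{t\}$, and the components of $C_t-t$ are the cones of the successors of $t$.

\begin{lemma}
\label{lem_critical}
The graphs $G(B)$ and $G^*(B)$ are critical of order $\kappa$.
\end{lemma}

\begin{proof}
We use the following observation twice. Suppose that, in a graph of countable colouring number, some vertices $b$ are each given an infinite set $N_b$ of neighbours. Then there is a finite-to-one map $g$ with $g(b)\in N_b$. Indeed, let $g(b)$ be any element of $N_b$ that comes after $b$ in a well-order witnessing the colouring number.

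If $G(B)$ were normally spanned, there would thus be a finite-to-one map $b\mapsto f_b\res m_b$ on $B$. For a $(\lambda,\lambda^+)$-graph $M$ this is impossible, as $|A^{<\omega}|=\lambda$. For a $(\kappa,S)$-graph, $m_b$ takes a constant value $m$ on a stationary set, and $m$ applications of Fodor's lemma make $f_b\res m$ constant on a stationary subset, again a contradiction. So neither $G(B)$ nor $G^*(B)$ is normally spanned.

By Fact~\ref{fact_minor}, it remains to show that $G^*(B')$ is normally spanned whenever $|B'|<\kappa$. Apply the observation to the subgraph of $M$ induced by $B'$ and the ranges of the $f_b$ with $b\in B'$. This yields a finite-to-one map $b\mapsto f_b(n_b)$ on $B'$. The sets
\[
Z_n=A^{\leq n}\cup\{b_k\colon b\in B',\ n_b<n,\ k\leq n\}\qquad(n\in\N)
\]
cover $G^*(B')$, so by Fact~\ref{fact_jung} it suffices to show that they are dispersed. By induction on $n$, every ray has a tail in $C_t$ for some $t$ of length $n$. If $b_k\in Z_n$ lies in $C_t$, then $f_b(n_b)$ is a term of $t$, which leaves only finitely many possibilities for $b$. So both $Z_n\cap V(C_t)$ and $N(C_t)$ are finite, and their union separates the tail from $Z_n$.
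\end{proof}

The next lemma uses the familiar technique of telling structures apart by a stationary set on which a filtration misbehaves, cf.\ \cite[\S4]{new}.

\begin{lemma}
\label{lem_two}
If $M$ is a $(\kappa,S)$-graph, then there are two critical graphs of order $\kappa$, neither containing a $(\lambda,\kappa)$-barricade for any $\lambda<\kappa$, all of whose common minors are normally spanned.
\end{lemma}

\begin{proof}
By Solovay's theorem, $S$ has disjoint stationary subsets $S_0$ and $S_1$. Since $M$ is also a $(\kappa,S_i)$-graph, both graphs $G_i=G(S_i)$ are critical of order $\kappa$ by Lemma~\ref{lem_critical}. For a graph $L$ with vertex set $\kappa$, let $\Gamma(L)$ be the set of all $\alpha<\kappa$ such that some vertex $\xi\geq\alpha$ has infinitely many neighbours below $\alpha$. We claim:
\begin{equation}
\label{eq_club}
\text{if $L$ is a minor of $G_i$, then $\Gamma(L)\setminus S_i$ is not stationary.}\tag{$*$}
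\end{equation}

Let $(V_\xi\colon\xi<\kappa)$ be the branch sets of $L$. Let $X_\alpha\subset V(G_i)$ consist of $\alpha^{<\omega}$ and the tops $s<\alpha$. The sets $Y_\alpha=\{\xi\colon V_\xi\cap X_\alpha\neq\emptyset\}$ have size less than $\kappa$ and form a continuous increasing chain with union $\kappa$. Hence $Y_\alpha=\alpha$ for all $\alpha$ in some club.

Let $\alpha\in\Gamma(L)$ lie in this club, with witness $\xi\geq\alpha$. Then $V_\xi$ lies in a component $C$ of $G_i-X_\alpha$. For every neighbour $\eta<\alpha$ of $\xi$, the connected set $V_\xi\cup V_\eta$ meets $X_\alpha$, so $C$ has a neighbour in $V_\eta\cap X_\alpha$. Thus $N(C)$ is infinite. Now suppose that $\alpha\notin S_i$. Then every top $s\notin X_\alpha$ satisfies $s>\alpha$, so $f_s$ takes a value above $\alpha$. The components of $G_i-X_\alpha$ are therefore the cones $C_t$ with $t$ minimal outside $\alpha^{<\omega}$, and these have finite neighbourhoods. This contradiction proves \eqref{eq_club}.

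A $(\lambda,\kappa)$-barricade in $G_i$ would give a minor $L$ with $[\lambda,\kappa)\subset\Gamma(L)$. This contradicts \eqref{eq_club}, as $S_{1-i}$ is stationary. Finally, if a common minor of $G_0$ and $G_1$ were not normally spanned, then by Fact~\ref{fact_pitz} some obstruction $L$ would be a common minor. It has order $\kappa$, because $G_0$ is critical. Whichever kind of obstruction it is, we can identify its vertex set with $\kappa$ so that $\Gamma(L)$ is stationary. But $\Gamma(L)=(\Gamma(L)\setminus S_0)\cup(\Gamma(L)\setminus S_1)$, contrary to \eqref{eq_club}.
\end{proof}

\section{Optimality of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
$(i)$ If $H\subset Q_{\aleph_1}$, then every $TQ_{\aleph_1}$ contains a $TH$. Conversely, suppose that Theorem~\ref{thm_main} holds for $H$, and apply Lemma~\ref{lem_two} to the complete graph $M$ on $\omega_1$. Both graphs obtained must contain a $TH$. So $H$ is normally spanned and has order at most $\aleph_1$.

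$(ii)$ Our critical graph of order greater than $\aleph_1$ contains a $TH$ for some $H\in\cH$. Being a minor of smaller order, $H$ is normally spanned, so $H\subset Q_{\aleph_1}$. A connected graph without subdivisions of graphs in $\cH$ therefore contains no $TQ_{\aleph_1}$. Since it has a normal spanning tree, it contains no barricade either, by Lemma~\ref{lem_barricade}.
\end{proof}

If all critical graphs have order $\aleph_1$, then the conclusion of $(ii)$ fails for the class $\cH$ of critical graphs, as witnessed by $Q_{\aleph_1}$. So the assumption in $(ii)$ is necessary. It is also a known set-theoretic statement. By Facts~\ref{fact_minor}--\ref{fact_pitz} and Lemma~\ref{lem_critical}, it holds if and only if uncountable colouring number does not always reflect to a subgraph of order $\aleph_1$. By \cite{FSSU}, this is equivalent to the failure of the Fodor-type Reflection Principle.

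\begin{proof}[Proof of Theorem~\ref{thm_class}]
Suppose first that $H$ satisfies the stated conditions, and let $G$ be critical of order $\kappa$. If $G$ contains a $TQ_\kappa$, we are done. Otherwise, by Theorem~\ref{thm_all}, it contains a $(\lambda,\kappa)$-barricade $(A,\cD)$ with $\kappa=\lambda^+$. Then $\kappa$ is exceptional. So, viewing $H$ as a subgraph of $Q_\kappa$, we find a down-closed set $W\subset\kappa^{<\omega}$ of size at most $\lambda$ that meets all edges of $H$ and contains all its vertices of degree at least four.

Enumerate $W$ in order type at most $\lambda$, compatibly with the tree order. By Lemma~\ref{lem_barricade}$(ii)$, we can recursively choose distinct vertices $v_t\in A$ for $t\in W$ so that all the sets $\{v_s\colon s\leq t\}$ are popular. The neighbours in $H$ of a vertex $x\in V(H)\setminus W$ lie in $W$, and hence below $x$, so they form a chain. Therefore the sets $\{v_t\colon t\in N_H(x)\}$ for these $x$ are popular, and so are the sets $\{v_s,v_t\}$ for the edges $st$ of $H$ with $s,t\in W$. As there are at most $\kappa$ such vertices and edges, we can assign to them distinct members of $\cD$ whose neighbourhoods include the corresponding sets. For an edge $st$, take a $v_s$--$v_t$ path through its member. For a vertex $x$, the set $\{v_t\colon t\in N_H(x)\}$ has at most three elements, so it is the set of ends of a fan whose centre and inner vertices lie in the member assigned to $x$. Together with the vertices $v_t$ for $t\in W\cap V(H)$, these paths and fans form a $TH$.

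Conversely, suppose that all critical graphs of order $\kappa$ contain a $TH$. Clearly $|H|\leq\kappa$. Assume first that $\kappa$ is not exceptional. By Fact~\ref{fact_pitz}, a critical graph of order $\kappa$ has an obstruction $M$ as a minor with countable branch sets. Then $|M|=\kappa$, and all smaller subgraphs of $M$ have countable colouring number. If $M$ were a $(\lambda,\lambda^+)$-graph, the union of the branch sets of its small class and the family of the other branch sets would form a $(\lambda,\kappa)$-barricade. So $M$ is a $(\kappa,S)$-graph, and $H$ is normally spanned by Lemma~\ref{lem_two}.

Now assume that $\kappa$ is exceptional. By Lemma~\ref{lem_barricade} we have $\kappa=\lambda^+$, and some critical graph of order $\kappa$ has a $(\lambda,\lambda^+)$-graph $M$ as a minor. By Lemma~\ref{lem_critical}, both $G(B)$ and $G^*(B)$ contain a $TH$. The edges of $G(B)$ can be covered by $\lambda$ vertices, and $G^*(B)$ has only $\lambda$ vertices of degree at least four. Both bounds pass to topological minors, so $H$ has a set $W$ of at most $\lambda$ vertices as required.

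It remains to see that $H$ is normally spanned. Its subgraphs of order less than $\kappa$ are, being minors of $G(B)$. By Lemma~\ref{lem_small}, every component $H'$ of $H$ has a normal tree $T$ containing $W\cap V(H')$. The vertices of $H'-T$ are independent, and the neighbourhood of each is a finite chain in $T$. Attaching each of them to its highest neighbour gives a normal spanning tree of $H'$.
\end{proof}

In particular, we can say how far Theorem~\ref{thm_diestel} can be improved if one insists on excluding a single graph and nothing else.

\begin{cor}
Let $K^*$ arise from $K^{\aleph_0}$ by adding, for any three of its vertices, $\aleph_1$ new vertices adjacent to just these three. All connected graphs without a $TH$ have normal spanning trees if and only if $H\subset K^*$.
\end{cor}

\begin{proof}
The graph $K^*$ has a normal spanning tree, consisting of a spanning ray of the clique and leaves. So by Theorem~\ref{thm_class}, every critical graph contains a $TK^*$. The converse follows from the case $\kappa=\aleph_1$, which is exceptional because of $K_{\aleph_0,\aleph_1}$.
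\end{proof}

\section{Local and exact versions of the criterion}

Call a set $U\subset V(G)$ \emph{$Q$-dispersed} if every $TQ_{\aleph_1}$ in $G$ has a branch vertex that sends no uncountable fan to $U$.

\begin{theorem}
\label{thm_local}
A set $U$ of vertices of a connected graph $G$ lies in a normal tree of $G$ if and only if it is a countable union of $Q$-dispersed sets and $G$ contains no $(\aleph_0,\aleph_1)$-barricade all of whose members meet $U$.
\end{theorem}

\begin{proof}
If the conditions hold, then each of the countably many $Q$-dispersed sets lies in a normal tree, by Proposition~\ref{prop_alg} with $\kappa=\aleph_1$. By Fact~\ref{fact_jung}, so does their union.

Conversely, let $U$ be $\sigma$-dispersed. Dispersed sets are $Q$-dispersed, because every $TQ_{\aleph_1}$ has a ray through infinitely many branch vertices. Suppose that $(A,\cD)$ is an $(\aleph_0,\aleph_1)$-barricade whose members all meet $U$. By Fact~\ref{fact_jung}, the set $U\cup A$ lies in a normal tree. Some $D\in\cD$ avoids the countable set $\down{A}$; pick $u\in U\cap V(D)$. A neighbour $a\in A$ of $D$ cannot lie above $u$. Nor can it be incomparable with $u$, for then $\down{a}\cap\down{u}$ would separate $a$ from $u$ while avoiding $D$. So all of these infinitely many neighbours lie in the finite set $\down{u}$, a contradiction.
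\end{proof}

By the remarks after Lemma~\ref{lem_barricade}, a set that can be finitely separated from every fat $TK^{\aleph_0}$ satisfies both conditions. Hence Theorem~\ref{thm_local} strengthens \cite[Theorems~3 and~4]{quick}.

Finally, once the order of the excluded graphs is not bounded, Fact~\ref{fact_pitz} yields a criterion by subdivisions that is also necessary. Call a bipartite graph with classes $A$ and $B$ \emph{basic} if all vertices in $B$ have degree $\aleph_0$ and one of the following holds: $|A|<|B|$; or $A$ and $B$ are disjoint subsets of a regular uncountable cardinal, $B$ is stationary, and the neighbours of each $b\in B$ form an increasing $\omega$-sequence with supremum $b$. A \emph{combing} of a basic graph is obtained by replacing each $b\in B$ with a ray whose vertices are matched bijectively to the neighbours of $b$.

\begin{theorem}
\label{thm_exact}
A connected graph has a normal spanning tree if and only if it contains no subdivision of a basic graph or of a combing of a basic graph.
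\end{theorem}

\begin{proof}
Necessity follows from Facts~\ref{fact_minor} and~\ref{fact_col}. For sufficiency, let $G$ have no normal spanning tree. By Fact~\ref{fact_pitz} it has an obstruction as a minor, with countable branch sets $V_x$. This obstruction has a basic subgraph $M$, with classes $A$ and $B$ say. For a $(\lambda,\lambda^+)$-graph, just delete edges. For a $(\kappa,S)$-graph, recursively $2$-colour $\kappa$ so that each $s\in S$ differs in colour from infinitely many terms of its sequence of neighbours. Then let $B$ be a monochromatic stationary subset of $S$, and let $A$ be the other colour class.

For each $b\in B$, add to $G[V_b]$ one pendant edge of $G$ to $V_a$ for every $a\in N_M(b)$. By the star-comb lemma \cite[Lemma~8.2.2]{Bible}, the resulting graph contains a subdivided infinite star or a comb whose leaves or teeth are outer ends of these edges, and whose other vertices lie in $V_b$. The same alternative occurs for all $b$ in a set $B'\subset B$ that has size $\lambda^+$ or is stationary, respectively. These stars or combs, together with $A'=\bigcup_{a\in A}V_a$, form a subdivision of a bipartite graph with classes $A'$ and $B'$, or of a combing of it.

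It remains to check that this graph can be taken to be basic. In the first case $|A'|=\lambda<|B'|$. In the second, identify each $V_a$ with a subset of $\{\omega\cdot a+n\colon 1\leq n<\omega\}$, and intersect $B'$ with the club of all $b$ satisfying $\omega\cdot b=b$.
\end{proof}

The same use of the star-comb lemma shows that a graph contains an $(\aleph_0,\aleph_1)$-barricade if and only if it contains a subdivision of an $(\aleph_0,\aleph_1)$-graph or of a combing of one. So Theorem~\ref{thm_main} is itself a criterion of the kind considered in Theorem~\ref{thm_sharp}$(ii)$.

\end{document}
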